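\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Proj{{\mathbb P}}
\newcommand\W{{\mathcal W}}
\newcommand\fr{\mathfrak}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Compact K\"ahler manifolds with prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the complex Lie groups with finitely many components which occur as the full automorphism group of a compact K\"ahler manifold. The answer depends only on the identity component, and it includes all algebraic groups and all complex tori. For projective manifolds the corresponding statement is known to fail, already for the square of an elliptic curve.
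\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Bochner and Montgomery \cite{BoM}, the biholomorphisms of a compact complex manifold $X$ form a complex Lie group $\Aut(X)$. If $X$ is K\"ahler, Fujiki \cite{Fu} and Lieberman \cite{Li} proved that the identity component $\Aut^0(X)$ is an extension of a complex torus by a linear algebraic group. The realization problem asks, conversely, which groups do occur.

Several cases are understood. Every finite group is the automorphism group of a compact Riemann surface \cite{Gr}, and every connected real Lie group is the automorphism group of a hyperbolic Stein manifold \cite{Wi}. In \cite{Br} Brion showed that every connected algebraic group is of the form $\Aut^0(X)$ with $X$ smooth and projective. He also observed \cite[Remark 1]{Br} that his argument realizes every connected meromorphic K\"ahler group, in the sense of Fujiki, as $\Aut^0(X)$ with $X$ compact K\"ahler. These two results give no control on the group of components of $\Aut(X)$.

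For the full automorphism group the situation is different. Florence \cite{Fl2} realized all linear algebraic groups by smooth projective varieties. On the other hand, motivated by a question of Brion, Lombardo and Maffei \cite{LM} proved that a complex abelian variety is the automorphism group of a projective manifold if and only if it has finitely many group automorphisms (see also \cite{BB,Fl1}). Thus on a projective manifold $\Aut^0(X)$ can force the existence of further automorphisms, and the square of an elliptic curve is never the full group.

To our knowledge, it was not known whether such an obstruction exists for compact K\"ahler manifolds. We will show that it does not, and we will solve the realization problem for all groups with finitely many components. A complex Lie group $G$ with finitely many components turns out to be the automorphism group of a compact K\"ahler manifold if and only if its identity component $H$ is an extension of a complex torus by a connected linear algebraic group. We also express this in terms of the Lie group $H$ alone, since it is equivalent to the following three conditions:
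\begin{enumerate}
\item[(a)] the adjoint group $\Ad(H)$ is an algebraic subgroup of $\GL(\fr h)$;
\item[(b)] the centre $Z(H)$ has finitely many components;
\item[(c)] the commutator subgroup $[H,H]$ is closed, and the identity component of $[H,H]\cap Z(H)$ is simply connected.
\end{enumerate}
In particular every complex algebraic group occurs, connected or not, and so does every finite extension of a connected commutative complex Lie group. Groups with infinitely many components are not considered here.

The linear subgroup of $H$ and its algebraic structure are in general not unique, and a given choice need not be preserved by $G$. In section 3 we prove that there is always a choice $L$ which is preserved. In section 4 we let the compact group $G/L$ act on a flat torus bundle over a curve. The projective examples of \cite{LM,BB} are torus bundles with finite holonomy. We take instead a very general holonomy, which keeps the manifold K\"ahler and removes the automorphisms found in \cite{LM}. Deformations of this kind are studied, for other purposes, in \cite{AMN}. In section 5 we pass from $G/L$ to $G$ by means of a projective bundle and of blow-ups. The idea of cutting down an automorphism group by blowing up invariant subvarieties is borrowed from \cite{Br,Fl2}. The last section contains examples which show that each of (a), (b), (c) is needed.

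\section{Preliminaries}
We collect here the notation and the known results that will be used. Compact complex manifolds are assumed to be connected, and Lie groups to be second countable. A complex torus is compact, and may be a point. We write $K^0$ for the identity component of a Lie group $K$. If $Z_1,\dots,Z_k$ are closed analytic subsets of a compact complex manifold $Y$, then
$$
\Aut(Y;Z_1,\dots,Z_k)=\{\varphi\in\Aut(Y)\ :\ \varphi(Z_i)=Z_i \ \text{ for all } i\}
$$
is a closed subgroup of $\Aut(Y)$.

A compact complex manifold is in \emph{Fujiki's class} $\mathcal C$ if it is bimeromorphic to a compact K\"ahler manifold.

\begin{theorem}[{\cite[Theorem 5.5]{Fu}}]\label{fujiki}
If $X$ is in the class $\mathcal C$, then $\Aut^0(X)$ has a closed connected normal complex subgroup, isomorphic to a linear algebraic group, such that the quotient is a complex torus.
\end{theorem}

We will need the canonical principalization of ideals.

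\begin{theorem}[\cite{BM,Wl}]\label{principal}
Let $Z$ be a proper closed analytic subset of a compact complex manifold $N$. There is a finite composition $\sigma:X\to N$ of blow-ups with smooth centres lying over $Z$, such that the inverse image of the ideal sheaf of $Z$ is invertible and every element of $\Aut(N;Z)$ lifts to an automorphism of $X$.
\end{theorem}

Blow-ups with smooth centre and projectivizations of holomorphic vector bundles preserve the class of compact K\"ahler manifolds \cite[\S 3.3]{Vo}.

For the following facts on groups we refer to \cite{Ho,OV}. The commutator subgroup of a connected linear algebraic group is algebraic and its radical is unipotent, so that its fundamental group is finite. A connected reductive group is the universal complexification of any of its maximal compact subgroups. Its connected finite coverings are reductive, and its holomorphic homomorphisms to linear algebraic groups are algebraic. The next lemma is a well known consequence.

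\begin{lemma}\label{algebraic}
Let $L$ be a connected complex Lie group and let $U$ be a closed, connected, simply connected, nilpotent normal complex subgroup such that $L/U$ is reductive. Then $L$ has a structure of linear algebraic group for which every holomorphic automorphism preserving $U$ is algebraic.
\end{lemma}
\begin{proof}
A maximal compact subgroup of $L$ meets $U$ trivially and maps onto a maximal compact subgroup of $L/U$. By complexifying the inverse map we obtain a holomorphic splitting $L=R\ltimes U$, with $R\cong L/U$. Through the exponential map $U$ is a unipotent algebraic group, all of whose holomorphic automorphisms are algebraic. The representation of $R$ on $\fr u$ is algebraic, and so $R\ltimes U$ is a linear algebraic group. A holomorphic automorphism preserving $U$ is algebraic on $U$ and on $R$, hence on $L$.
\end{proof}

Finally, let $F$ be a finite group. A real representation of $F$ has an invariant complex structure if and only if each absolutely irreducible real representation occurs in it with even multiplicity. The complexification of an irreducible rational representation is $m$ times the sum of a Galois orbit of irreducible representations, where $m$ is the Schur index. By the Brauer--Speiser theorem, $m\le2$ if the characters in the orbit are real valued (see \cite[\S 74]{CR}).

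\section{Structure of the groups}
We first check that the conditions in the introduction are necessary.

\begin{lemma}\label{necessary}
Let $H$ be a connected complex Lie group with a closed connected normal complex subgroup $L$ such that $L$ is linear algebraic and $H/L$ is a complex torus. Then $H$ satisfies {\rm (a), (b), (c)}.
\end{lemma}
\begin{proof}
The image $L'$ of $L$ in $\GL(\fr l)$ is algebraic, and the image of $H$ lies in its normalizer $N$. Since $N/L'$ is affine, the holomorphic homomorphism $H/L\to N/L'$ is trivial. Thus $H$ acts on $L$ by inner automorphisms, i.e. $H=LC$, where $C$ is the centralizer of $L$. In particular $C/Z(L)\cong H/L$.

For $c\in C$ the map $x\mapsto cxc^{-1}x^{-1}$ descends to a holomorphic map from the torus $C/Z(L)$ to $L$, and so it is constant. Hence $C$ is commutative, and
$$
C=Z(H)\,,\qquad H=L\,Z(H)\,.
$$
We can therefore write $\fr h=\fr l\oplus\fr c$ with $\fr c$ central, and $\Ad(H)=L'\times\{\mathrm{id}_{\fr c}\}$. This gives (a). The group $Z(L)$ is algebraic and $Z(H)/Z(L)$ is connected, which gives (b). Finally $[H,H]=[L,L]$ is closed, and $([H,H]\cap Z(H))^0$ is a closed connected subgroup of the radical of $[L,L]$. This radical is unipotent, and (c) follows.
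\end{proof}

The converse has to be proved equivariantly. The commutative case is contained in the following

\begin{lemma}\label{linear}
Let a finite group $F$ act linearly on a complex vector space $\fr k$, preserving a discrete subgroup $\Gamma$ with real span $V$. Then there are an $F$-stable subspace $R\subset\Gamma\otimes\Q$ and an $F$-stable complex subspace $\fr v\subset\fr k$ such that the natural map $(R\otimes\C)\oplus\fr v\to\fr k$ is injective and the induced map
$$
V/(R\otimes\R)\longrightarrow \fr k/\big((R\otimes\C)\oplus\fr v\big)
$$
is an isomorphism of real vector spaces.
\end{lemma}
\begin{proof}
Set $V_0=V\cap iV$ and write $\Gamma\otimes\Q\cong\bigoplus W_j^{\oplus m_j}$, where the $W_j$ are pairwise non-isomorphic irreducible rational representations. Call $j$ \emph{odd} if $W_j\otimes\R$ contains an absolutely irreducible representation which has odd multiplicity in $V$. In this case $m_j$ is odd, and the Schur index is odd and hence equal to $1$. So $W_j\otimes\R$ is a sum of distinct absolutely irreducible representations, each of multiplicity $m_j$ in $V$.

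Let $j$ be odd and let $\chi$ be one of these summands. Since $V_0$ is a complex subspace, $\chi$ has even multiplicity in it. Therefore $V_0$ does not contain the whole $\chi$-isotypic component of $V$. As
$$
\Hom_F(W_j,\Gamma\otimes\Q)\otimes\R=\Hom_F(W_j\otimes\R,V)\,,
$$
the maps $u\in\Hom_F(W_j,\Gamma\otimes\Q)$ whose real extension sends $\chi$ into $V_0$ form a proper subspace. Choose $u_j$ outside these finitely many subspaces and put
$$
R=\bigoplus_{j\ \mathrm{odd}}u_j(W_j)\,.
$$
The representation $R\otimes\R$ is multiplicity free and none of its irreducible summands lies in $V_0$, so it meets $V_0$ trivially. Choose an $F$-stable decomposition
$$
V=V_0\oplus(R\otimes\R)\oplus V_1\,.
$$
By construction all absolutely irreducible representations have even multiplicity in $V_1$. Thus $V_1$ has an invariant complex structure, and $V_1\otimes\C=V_1^{1,0}\oplus V_1^{0,1}$. By counting dimensions we get $V+iV=V_0\oplus(R\otimes\C)\oplus(V_1\otimes\C)$. If $\fr k_1$ is an $F$-stable complex complement of $V+iV$ in $\fr k$, then $\fr v=V_1^{0,1}\oplus\fr k_1$ has the required properties.
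\end{proof}

\begin{prop}\label{structure}
Let $G$ be a complex Lie group with finitely many components such that $H=G^0$ satisfies {\rm (a), (b), (c)}. Then $G$ has a closed connected normal complex subgroup $L$, with a structure of linear algebraic group, such that $G/L$ is compact, $H=L\,Z(H)$, and every element of $G$ acts on $L$ by an algebraic automorphism.
\end{prop}
\begin{proof}
Set $D=[H,H]$ and
$$
Q=H/D\,,\qquad P=\Ad(H)/\Ad(D)\,.
$$
By (a), $P$ is a connected commutative linear algebraic group, so it is the product of an algebraic torus $P_t$ and a vector group $P_u$. The finite group $F=G/H$ acts on $Q$, and it acts algebraically on $P$. The natural surjection $p:Q\to P$ is equivariant. Its kernel is the image of $Z(H)$, which by (b) has finitely many components.

Write $Q=\fr q/\Lambda$ and $P=\fr p/\Lambda_P$, so that $\fr p=\fr p_t\oplus\fr p_u$ and $\fr p_t=\Lambda_P\otimes\C$. The map of fundamental groups $\Lambda\to\Lambda_P$ has finite cokernel, and hence it has an equivariant section over $\Q$. We extend this section linearly to $\fr p_t$ and add an equivariant section of $dp$ over $\fr p_u$. This gives an equivariant complex linear section $s:\fr p\to\fr q$ of $dp$ with
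$$
\fr q=s(\fr p)\oplus\fr k\,,\qquad \Lambda\otimes\Q=s(\Lambda_P\otimes\Q)\oplus(\Gamma\otimes\Q)\,,
$$
where $\fr k=\ker dp$ and $\Gamma=\Lambda\cap\fr k$. Take $R$ and $\fr v$ as in Lemma \ref{linear} and set
$$
R'=s(\Lambda_P\otimes\Q)\oplus R\,,\quad \fr m_t=R'\otimes\C\,,\quad \fr m_u=s(\fr p_u)\oplus\fr v\,,\quad \fr m=\fr m_t\oplus\fr m_u\subset \fr q\,.
$$
The map $(\Lambda\otimes\R)/(R'\otimes\R)\to\fr q/\fr m$ is an isomorphism. Therefore $\Lambda\cap\fr m=\Lambda\cap R'$, and the image of $\Lambda$ in $\fr q/\fr m$ is a lattice. It follows that
$$
M=\big(\fr m_t/(\Lambda\cap R')\big)\times\fr m_u
$$
is a closed $F$-stable subgroup of $Q$ with compact quotient. It is the product of an algebraic torus and a vector group, and $F$ preserves both factors. Since $dp(\fr m_t)=\fr p_t$ and $dp(\fr m_u)=\fr p_u$, the homomorphism $p:M\to P$ is algebraic and surjective.

Let $L$ be the inverse image of $M$ in $H$. It is closed, connected and normal in $G$, and $G/L$ is compact. Since $L$ contains $D$ and maps onto $P$, we have $\Ad(L)=\Ad(H)$, i.e. $H=L\,Z(H)$.

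It remains to define the algebraic structure. The image of the natural homomorphism $\iota:L\to\Ad(H)\times M$ is the fibre product
$$
I=\Ad(H)\times_P M\,.
$$
This is a connected linear algebraic group, on which $G$ acts by algebraic automorphisms. The kernel of $\iota$ is $K=D\cap Z(H)$. It has finitely many components, because $D$ is connected and $D/K\cong\Ad(D)$ has finite fundamental group. By (c), $K^0$ is a central vector group.

Let $I_u$ be the unipotent radical of $I$ and put $U=\iota^{-1}(I_u)^0$. Then $U$ is normal in $G$. The covering $U/K^0\to I_u$ is an isomorphism, so $U$ is simply connected and nilpotent. Moreover $L/U\to I/I_u$ is a finite covering, so $L/U$ is reductive. We conclude by Lemma \ref{algebraic}.
\end{proof}

\section{Flat torus bundles}
In this section $A$ is a compact complex Lie group, $T=A^0=\fr t/\Lambda_T$ and $F=A/T$. We will construct a K\"ahler manifold on which $A$ acts freely and is the full stabilizer of one of its orbits.

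Fix $n\ge2$ and elements $a_2,\dots,a_n\in A$ whose classes generate $F$. Let $\Sigma$ be a closed oriented surface of genus $n$, and let $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ be standard generators of $\pi=\pi_1(\Sigma)$. For $v\in\fr t$ define $\rho_v:\pi\to A$ by
\begin{equation}\label{holonomy}
\left\{
\begin{array}{ll}
\rho_v(\alpha_i)=1\,, & i=1,\dots,n\,,\\[3pt]
\rho_v(\beta_1)=\exp v\,, & \\[3pt]
\rho_v(\beta_i)=a_i\,, & i=2,\dots,n\,.
\end{array}
\right.
\end{equation}
The induced surjection $\pi\to F$ does not depend on $v$. Let $\pi'$ be its kernel and $\Sigma'\to\Sigma$ the corresponding covering.

Represent the free homotopy classes of the $\alpha_i$ by disjoint simple closed curves. Their complement is a connected planar surface, whose fundamental group is generated by its boundary curves. The covering is therefore trivial over these curves and over their complement. So their lifts $\gamma_1,\dots,\gamma_N$ are disjoint simple closed curves which cut $\Sigma'$ into planar pieces. A complex structure on $\Sigma$ will always be lifted to $\Sigma'$.

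\begin{lemma}\label{periods}
A holomorphic $1$-form on $\Sigma'$ whose periods along all the $\gamma_j$ vanish is zero.
\end{lemma}
\begin{proof}
Such a form $\omega$ is cohomologous to a closed form $\omega'$ which vanishes near the $\gamma_j$. On each planar piece $\omega'$ is exact, and so by Stokes' theorem
$$
i\int_{\Sigma'}\omega\wedge\overline\omega=i\int_{\Sigma'}\omega'\wedge\overline{\omega'}=0\,.
$$
Hence $\omega=0$.
\end{proof}

\begin{lemma}\label{nomaps}
There is a complex structure on $\Sigma$ for which every holomorphic map $\Sigma'\to T$ is constant.
\end{lemma}
\begin{proof}
Fix linear coordinates $z_k$ on $\fr t$. If $f:\Sigma'\to T$ is holomorphic and non-constant, one of the classes $[f^*dz_k]$ is non-zero and of type $(1,0)$. This class belongs to the countable set
$$
\{z_k\circ u\ :\ u\in\Hom(H_1(\Sigma',\Z),\Lambda_T),\ 1\le k\le\dim T\}\subset H^1(\Sigma',\C)\,.
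$$
The surfaces $\Sigma'$ form a holomorphic family over the Teichm\"uller space of $\Sigma$, which is a connected complex manifold. The locus where a given class $\eta$ has type $(1,0)$ is closed and analytic. By Baire's theorem it is enough to show that, if $\eta$ has type $(1,0)$ for every complex structure on $\Sigma$, then $\eta=0$.

The product of the positive Dehn twists along the $\alpha_i$ lifts to the product $\delta$ of the positive Dehn twists along the $\gamma_j$. Hence $\delta^*\eta$ too has type $(1,0)$ for every complex structure on $\Sigma$. If $\gamma_j^*$ is the Poincar\'e dual of $\gamma_j$, then
$$
\delta^*\eta-\eta=\pm\sum_{j=1}^N\eta(\gamma_j)\,\gamma_j^*\,.
$$
Since the $\gamma_j$ are disjoint, this class vanishes on all of them, and it is zero by Lemma \ref{periods}. Its cup product with $\overline\eta$ is $\pm\sum_j|\eta(\gamma_j)|^2$. Thus $\eta(\gamma_j)=0$ for all $j$, and Lemma \ref{periods} gives $\eta=0$.
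\end{proof}

We fix such a complex structure and denote by $\Delta$ the universal covering of $\Sigma$, which is a disc. Set
\begin{equation}\label{suspension}
S_v=(A\times\Delta)/\pi\,,\qquad \gamma\cdot(a,z)=(a\,\rho_v(\gamma)^{-1},\gamma z)\,.
\end{equation}
The group $A$ acts freely on $S_v$ by left multiplication. Since $\pi\to F$ is surjective, we also have $S_v=(T\times\Delta)/\pi'$, where $\pi'$ acts on $T$ by translations. Thus $S_v$ is a connected principal $T$-bundle over $\Sigma'$, and the action of $A$ covers the action of $F$ on $\Sigma'$ by deck transformations. The product of a flat metric and the Poincar\'e metric descends to a K\"ahler metric on $S_v$.

\begin{lemma}\label{vertical}
There is $v\in\fr t$ such that every automorphism of $S_v$ covering the identity of $\Sigma'$ is given by an element of $T$.
\end{lemma}
\begin{proof}
We may assume $T\neq\{1\}$. The homomorphism $\rho_v$ is the composition of
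$$
\pi\to\fr t\rtimes A\,,\qquad \alpha_i\mapsto(0,1)\,,\quad\beta_1\mapsto(v,1)\,,\quad\beta_i\mapsto(0,a_i)\quad(i\ge2)\,,
$$
with $(w,a)\mapsto\exp(w)\,a$. On $\pi'$ the first component of this map is a homomorphism $\mu_v\in H^1(\Sigma',\fr t)$. It depends linearly on $v$, and
\begin{equation}\label{mu}
\mu_v(\beta_1)=v\,,\qquad \mu_v(\gamma_j)=0\,,\quad j=1,\dots,N\,.
\end{equation}
If $\lambda\in H^1(\Sigma',\fr t)$ is a lift of $\rho_0|_{\pi'}$, then $\rho_v|_{\pi'}=\exp\circ\,(\lambda+\mu_v)$.

We now write $T$ additively. An automorphism of $S_v$ covering the identity lifts to a map of $T\times\Delta$ which commutes with $\pi'$ and has the form
$$
(t,z)\mapsto(\varepsilon t+f(z),z)\,.
$$
Here $f:\Delta\to T$ is holomorphic and $\varepsilon$ belongs to the countable group of automorphisms of the Lie group $T$. The commutation means that
\begin{equation}\label{commute}
f(\gamma z)-f(z)=(\varepsilon-1)\rho_v(\gamma)\,,\qquad\gamma\in\pi'\,.
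\end{equation}
So $df$ descends to a $\fr t$-valued holomorphic $1$-form on $\Sigma'$, and by looking at its periods we find a class $\nu\in H^1(\Sigma',\Lambda_T)$ such that
\begin{equation}\label{bad}
(\varepsilon-1)(\lambda+\mu_v)-\nu\in H^{1,0}(\Sigma')\otimes\fr t\,.
\end{equation}
Fix $\varepsilon\ne1$ and $\nu$. If $v$ and $v'$ both satisfy \eqref{bad}, then $(\varepsilon-1)\mu_{v-v'}$ has type $(1,0)$. By \eqref{mu} and Lemma \ref{periods} it vanishes, and so $(\varepsilon-1)(v-v')=0$. Hence the solutions of \eqref{bad} lie in a proper affine subspace of $\fr t$.

There are countably many pairs $(\varepsilon,\nu)$, and we choose $v$ outside all the corresponding subspaces. Then necessarily $\varepsilon=1$. By \eqref{commute} the map $f$ descends to $\Sigma'$, and by Lemma \ref{nomaps} it is constant.
\end{proof}

From now on $v$ is fixed as in Lemma \ref{vertical}, and we write $S=S_v$, $\rho=\rho_v$.

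\begin{prop}\label{base}
There is an $A$-orbit $O\subset S$ such that $\Aut(S;O)=A$.
\end{prop}
\begin{proof}
The genus of $\Sigma'$ is at least two. So $\Aut(\Sigma')$ is finite, and some point $x\in\Sigma'$ has trivial stabilizer in it. Let $O$ be the inverse image of $Fx$ in $S$.

Holomorphic maps $T\to\Sigma'$ are constant, and hence any $\varphi\in\Aut(S;O)$ induces an automorphism of $\Sigma'$. This automorphism maps $x$ into $Fx$, so it belongs to $F$. After composing $\varphi$ with an element of $A$ we can apply Lemma \ref{vertical}.
\end{proof}

\section{Realization}
Let $G$ and $L$ be as in Proposition \ref{structure}, and let $S$, $\rho$ and $O$ be associated with the compact group $A=G/L$ as in section 4. Then $G$ acts on $S$, and the stabilizer of every point is $L$.

\begin{lemma}\label{bundle}
There is a $G$-equivariant holomorphic vector bundle $\W\to S$ of positive rank such that $L$ acts on each fibre by a faithful algebraic representation.
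\end{lemma}
\begin{proof}
Take a non-zero faithful algebraic representation of $L$, and let $r:L\to\GL(W)$ be the direct sum of its conjugates by a set of representatives of $G/G^0$. Since $G^0$ acts on $L$ by inner automorphisms, $r$ is isomorphic to all its conjugates by elements of $G$. In other words the group
$$
\widehat G=\{(g,m)\in G\times\GL(W)\ :\ r(glg^{-1})=m\,r(l)\,m^{-1}\ \text{ for all } l\in L\}
$$
maps onto $G$. It contains $L$ as a normal subgroup, through $l\mapsto(l,r(l))$. It acts on $G\times W$ by
$$
(g,m)\cdot(x,w)=(xg^{-1},mw)\,,
$$
and this action commutes with left multiplication by $G$. Hence $\widehat G$ acts on the homogeneous vector bundle $\W_0=(G\times W)/L$ over $A$, covering right translations.

By \eqref{holonomy}, $\rho$ factors through the free group on $\beta_1,\dots,\beta_n$, and so it lifts to a homomorphism $\pi\to\widehat G$. The quotient $\W=(\W_0\times\Delta)/\pi$ is then a $G$-equivariant vector bundle on the manifold \eqref{suspension}.

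Local sections of $G\to A$ give local trivializations of $\W$. In such a trivialization $l\in L$ acts on the fibre over $s$ by
\begin{equation}\label{fibre}
r\big(x(s)^{-1}\,l\,x(s)\big)\,,
\end{equation}
where $x$ is a holomorphic map with values in $G$. This representation is faithful and algebraic.
\end{proof}

Let $d$ be the rank of $\W$. Put $E=\W^{\oplus d}$, and let $Y=\Proj(E\oplus\mathcal O_S)$ be the bundle of lines in $E\oplus\mathcal O_S$. This is a compact K\"ahler manifold which contains $E$ as an open subset, and $G$ acts on it holomorphically and faithfully.

\begin{prop}\label{stabilizer}
There are non-empty closed analytic subsets $Z_1,\dots,Z_k$ of $Y$ such that $\Aut(Y;Z_1,\dots,Z_k)=G$.
\end{prop}
\begin{proof}
For $s\in S$ let $L_s$ be the image of $L$ in $\GL(\W_s)$. It is an algebraic subgroup. Its closure $\overline{L}_s$ in $\End(\W_s)$ is therefore Zariski closed, and $\overline L_s\cap\GL(\W_s)=L_s$. The sets
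$$
\mathcal E_s=\{u\in H^0(S,\End\W)\ :\ u(s)\in\overline L_s\}
$$
are Zariski closed in a finite dimensional vector space. So there are points $s_1,\dots,s_q$ with
\begin{equation}\label{noether}
\bigcap_{s\in S}\mathcal E_s=\mathcal E_{s_1}\cap\dots\cap\mathcal E_{s_q}\,.
\end{equation}
Choose a basis $e_j$ of $\W_{s_j}$ and regard it as a point of $E_{s_j}$. The map $u\mapsto ue_j$ identifies $\End(\W_{s_j})$ with $E_{s_j}$. The closure $C_j$ of $Le_j$ in the projective space $Y_{s_j}$ is an $L$-stable subvariety, and $C_j\cap E_{s_j}=\overline L_{s_j}e_j$. By means of local sections of $G\to A$ we see that $GC_j$ is a locally trivial bundle with fibre $C_j$ over the compact orbit $As_j$. In particular it is a closed analytic subset of $Y$, and $GC_j\cap Y_{s_j}=C_j$.

We take for the $Z_i$ the following $G$-stable sets:
\begin{enumerate}
\item the inverse image of $O$;
\item the zero section of $E$ and the divisor $Y\setminus E$;
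\item the closures of the $d$ summands of $E=\W^{\oplus d}$ and of its diagonal;
\item the sets $GC_1,\dots,GC_q$.
\end{enumerate}
Let $\varphi\in\Aut(Y)$ preserve each of them. The universal covering of $S$ is $\fr t\times\Delta$, so holomorphic maps from projective spaces to $S$ are constant. Thus $\varphi$ induces an automorphism of $S$. This automorphism preserves $O$, and by Proposition \ref{base} it belongs to $A$. After composing $\varphi$ with an element of $G$, we may assume that it covers the identity.

On each fibre $\varphi$ is now a projective transformation which fixes the origin and preserves the hyperplane at infinity. So it restricts to an automorphism of the vector bundle $E$. As it preserves the summands and the diagonal, $\varphi=u^{\oplus d}$ for an automorphism $u$ of $\W$. Since $\varphi(e_j)\in C_j\cap E_{s_j}$, we have $u\in\mathcal E_{s_j}$ for all $j$. By \eqref{noether}, $u(s)\in L_s$ for every $s\in S$.

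Hence $u(s)$ is the action of a unique element $l(s)\in L$. By \eqref{fibre} we have locally
$$
l(s)=x(s)\,r^{-1}(u(s))\,x(s)^{-1}\,,
$$
so $l:S\to L$ is holomorphic. Since $S$ is compact and connected and $L$ is affine, $l$ is constant. Thus $\varphi\in L$.
\end{proof}

The last step turns a stabilizer into a full automorphism group.

\begin{prop}\label{blowup}
Let $Z_1,\dots,Z_k$, $k\ge1$, be non-empty closed analytic subsets of a compact K\"ahler manifold $Y$. Then there are a compact K\"ahler manifold $X$ and an injective holomorphic homomorphism $\Aut(X)\to\Aut(Y)$ whose image is $\Aut(Y;Z_1,\dots,Z_k)$.
\end{prop}
\begin{proof}
By repeating some of the sets we may assume $k\ge3$. Let $B$ be an abelian variety with $\End(B)=\Z$, for instance a very general principally polarized one, such that
\begin{equation}\label{dimension}
\dim B>\max\{1,\ \dim\Alb(Y),\ \dim H^0(Y,TY)\}\,.
\end{equation}
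Then $B$ is simple, its biholomorphisms are the maps $b\mapsto\pm b+c$, and every holomorphic map $Y\to B$ is constant.

Choose points $b_1,\dots,b_k\in B$ which are linearly independent over $\Z$. Only the identity of $B$ permutes them. Indeed, a translation which permutes them has finite order and is given by some $b_j-b_1$, so it is trivial. If $b\mapsto c-b$ induces a permutation $\tau$, then $b_1+b_{\tau(1)}=b_j+b_{\tau(j)}$ for all $j$, which is impossible for $j\notin\{1,\tau(1)\}$.

Set $B^*=B\setminus\{b_1,\dots,b_k\}$ and
$$
Z=\bigcup_{i=1}^kZ_i\times\{b_i\}\subset Y\times B\,.
$$
Let $\sigma:X\to Y\times B$ be given by Theorem \ref{principal}. Then $X$ is a compact K\"ahler manifold. Since $Z$ has codimension at least two, its ideal is not principal at any point of $Z$. Therefore $Z$ is exactly the set of points over no neighbourhood of which $\sigma$ is an isomorphism. Let $p:X\to B$ be the projection. We have $p^{-1}(B^*)=Y\times B^*$, while each $p^{-1}(b_i)$ contains a divisor of $X$ and so has dimension greater than $\dim Y$.

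Let $\varphi\in\Aut(X)$. The map $p\circ\varphi$ is constant on $Y\times\{b\}$ for every $b\in B^*$. It thus defines a holomorphic map $\psi:B^*\to B$, which extends to $B$ by Hartogs' theorem on the universal coverings. By continuity $p\circ\varphi=\psi\circ p$, and the same argument for $\varphi^{-1}$ shows that $\psi$ is an automorphism. It preserves the dimension of the fibres of $p$. Hence it permutes the $b_i$, and so it is the identity. On $Y\times B^*$ we can therefore write
$$
\varphi(y,b)=(h_b(y),b)\,,\qquad h_b\in\Aut(Y)\,.
$$

We claim that $h_b$ does not depend on $b$. For $\xi$ in the Lie algebra $\fr b$ of $B$, the holomorphic vector field $\varphi_*(0,\xi)-(0,\xi)$ on $Y\times B^*$ is tangent to the fibres. It defines a holomorphic map $B^*\to H^0(Y,TY)$, which extends to $B$ and so has a constant value $\theta(\xi)$. The map $\theta$ is complex linear. At any point of $B^*$, its kernel $\fr b_0$ consists of the directions in which the derivative of $b\mapsto h_b$ vanishes. By \eqref{dimension}, $\fr b_0\ne0$.

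Let $B_0$ be the closure of $\exp(\fr b_0)$, which is a real subtorus of $B$, and fix $b\in B^*$. The set of $\xi\in\fr b_0$ with $b+\exp\xi\in B^*$ is the complement of a discrete set, and so it is connected. Thus $h$ is constant on $(b+\exp\fr b_0)\cap B^*$ and, by continuity, on $(b+B_0)\cap B^*$. Consequently the Lie algebra of $B_0$ is contained in $\fr b_0$, and hence equal to it. So $B_0$ is a non-zero complex subtorus. As $B$ is simple, $B_0=B$, and the claim follows.

We have shown that $\sigma\circ\varphi=(h\times\mathrm{id})\circ\sigma$ for some $h\in\Aut(Y)$. By the above description of $Z$, the map $h\times\mathrm{id}$ preserves $Z$, i.e. $h(Z_i)=Z_i$ for all $i$. Conversely, for every such $h$ the map $h\times\mathrm{id}$ lifts to $X$ by Theorem \ref{principal}. The homomorphism $\varphi\mapsto h$ is injective, and it is holomorphic because it is the restriction to a fibre of $p$.
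\end{proof}

Putting these results together we obtain the classification.

\begin{theorem}\label{main}
Let $G$ be a complex Lie group with finitely many components, and let $H=G^0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $G\cong\Aut(X)$, as complex Lie groups, for a compact K\"ahler manifold $X$;
\item[(ii)] $G\cong\Aut(X)$ for a compact complex manifold $X$ in the class $\mathcal C$;
\item[(iii)] $H$ is an extension of a complex torus by a connected linear algebraic group;
\item[(iv)] $\Ad(H)$ is algebraic, $Z(H)$ has finitely many components, $[H,H]$ is closed, and $([H,H]\cap Z(H))^0$ is simply connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). By Theorem \ref{fujiki}, (ii) implies (iii), and by Lemma \ref{necessary}, (iii) implies (iv).

Assume (iv). By Propositions \ref{structure} and \ref{stabilizer}, $G$ acts faithfully on a compact K\"ahler manifold $Y$, with image a closed subgroup $\Aut(Y;Z_1,\dots,Z_k)$. Let $X$ be given by Proposition \ref{blowup}. Both $G$ and $\Aut(X)$ map bijectively onto this subgroup, by homomorphisms which are holomorphic as maps to $\Aut(Y)$. A bijective homomorphism of second countable Lie groups is an isomorphism. So we get an isomorphism of Lie groups $G\cong\Aut(X)$ whose differential is complex linear, and (i) holds.
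\end{proof}

\begin{cor}\label{corollary}
Each of the following groups is the automorphism group of a compact K\"ahler manifold:
\begin{enumerate}
\item any complex algebraic group;
\item any compact complex Lie group;
\item any complex Lie group with finitely many components whose identity component is commutative.
\end{enumerate}
\end{cor}
\begin{proof}
In the first case (iii) holds by Chevalley's structure theorem. In the other two cases $H$ is commutative, and (iv) is immediate.
\end{proof}

\begin{rem}
{\rm The word K\"ahler cannot be replaced by projective in the first part of Corollary \ref{corollary}. If $G$ is an abelian variety with infinitely many group automorphisms, such as the square of an elliptic curve, then by \cite[Theorem 2.1]{LM} no compact complex manifold $X$ with $\Aut(X)\cong G$ is projective.}
\end{rem}

\section{Examples}
We conclude with three solvable groups, each of which violates exactly one of the conditions (a), (b), (c). By Theorem \ref{main}, none of them is the automorphism group of a manifold in the class $\mathcal C$.

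Let $H_1=\C\ltimes\C^2$, with product
$$
(t,u,w)\cdot(t',u',w')=(t+t',\ u+e^{t}u',\ w+e^{\sqrt2\,t}w')\,.
$$
Its centre is trivial and its commutator subgroup is $\C^2$. The adjoint group acts on $\C^2$ through a one-dimensional, Zariski dense subgroup of $(\C^*)^2$. So (a) fails, while (b) and (c) hold.

Let $H_2=\C\ltimes\C$, with product $(t,u)\cdot(t',u')=(t+t',u+e^tu')$. Its adjoint group is the affine group of the line. Its commutator subgroup is closed and meets the centre trivially. Since the centre is $2\pi i\Z\times\{0\}$, only (b) fails.

Let $H_3$ be the quotient of the $3$-dimensional complex Heisenberg group by an infinite cyclic central subgroup. Then $\Ad(H_3)$ is unipotent and $[H_3,H_3]=Z(H_3)\cong\C^*$, so that only (c) fails.

\begin{rem}
{\rm The following group shows why the subgroup $L$ has to be chosen with care in Proposition \ref{structure}. Let $\zeta=e^{2\pi i/5}$, and embed the ring $\Z[\zeta]$ in $\C^3$ by $\zeta\mapsto(\zeta,\zeta^2,\zeta^3)$. Set
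$$
H=\C^3/\Z[\zeta]\,,\qquad G=H\rtimes\langle\zeta\rangle\,.
$$
The complex span of the images of $1$ and $\zeta$ exhibits $H$ as an extension of an elliptic curve by $(\C^*)^2$. No closed subgroup isomorphic to $(\C^*)^2$ is normal in $G$, because $\Q(\zeta)$ is an irreducible rational representation of $\langle\zeta\rangle$. On the other hand, the third coordinate axis gives a normal subgroup $L\cong\C$ for which $H/L$ is an abelian surface.}
\end{rem}

\end{document}
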